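# Degree-one maps and local torsion: a short proof of Derbez's finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a closed orientable graph manifold admits degree-one maps onto only finitely many 3-manifolds. A single elementary estimate on torsion in first homology bounds both the pieces of the target and their gluings. No earlier finiteness theorem about maps of nonzero degree is used. One further section removes the hypothesis on the domain.

## 1. Introduction

Throughout, $M$ and $N$ are closed, connected, oriented 3-manifolds, counted up to homeomorphism. Homology has integer coefficients. We say that $M$ *1-dominates* $N$ if there is a map $M\to N$ of degree one.

**Theorem A** (Derbez [D, Theorem 1.1]). *A closed orientable graph manifold 1-dominates only finitely many closed orientable 3-manifolds.*

Derbez assumed that the targets are geometrizable, which is now automatic by Perelman's theorem. He deduced Theorem A from a result for arbitrary $M$ and Haken targets whose simplicial volume is close to that of $M$ [D, Theorem 1.2]. Both statements are contained in the following theorem, which we also prove.

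**Theorem B** (Liu [L]). *Every closed orientable 3-manifold 1-dominates only finitely many closed orientable 3-manifolds.*

### Previous proofs

Geometric targets were treated by Soma [S2], Hayat-Legrand–Wang–Zieschang [HWZ] and Wang–Zhou [WZ]. The last paper uses Seifert volume and Gabai's theorem on the singular Thurston norm. Derbez builds on these results. He puts maps into a standard form using the characteristic pair theorem, and then analyses the gluings case by case.

Liu's result is the strongest I know; it also covers other nonzero degrees, which we do not discuss. His proof starts from the theorem of Boileau–Rubinstein–Wang [BRW] that only finitely many JSJ pieces occur in the targets. That theorem rests on the finiteness of patterned guts, on Gabai's theorem and on Soma's work. Liu then defines the distortion of a gluing through quadratic forms, shows that bounded distortion allows only finitely many gluings, and bounds the distortion by a presentation-length estimate.

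### What is new

The theorems are known; the proof is new. Triangulate $M$, and let the *cost* of a link in $N$ be the least number of times the 2-skeleton of $M$ must meet it. The proof has two steps.

1. If a link $\Lambda$ of bounded cost lies in a $\pi_1$-injective submanifold $W\subset N$, then the torsion elements of $H_1(W)/\langle\Lambda\rangle$ have bounded order (Lemma 2).
2. Regular Seifert fibres have bounded cost, because a hyperbolic triangle has area at most $\pi$ (Lemma 4).

Three choices of $W$ then bound the multiplicities of the exceptional fibres, the intersection numbers of adjacent fibres, and the Euler numbers. The bounds are explicit (Proposition 5). Thus one lemma replaces both the finiteness theorem for pieces and the separate theory of gluings. No result of [D, L, BRW, S2, HWZ, WZ] is assumed. Theorem A is proved in §§2–4, and Theorem B in §5.

Several ideas are borrowed.

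- Bounding the torsion of $H_1(N)$ by transfer is classical and is used in [WZ], which we follow for torus bundles.
- Counting polygons in triangles goes back to Kneser.
- Area estimates for straightened 2-complexes are used by Cooper [C], White [Wh], Guth [Gu] and Agol–Liu [AL].
- Lemma 1 is a variant of the linear-algebra estimate in [AL] and [L].
- Liu also applies duality near tori and pieces, and covers like those in §3 appear in [D] and [L].

### Standard facts

We use the following background; see [AFW, Chapter 1], [Sc] and [JN].

**(F1) Geometric decomposition.** A prime $N$ is $S^2\times S^1$, spherical, flat, Nil or Sol, or else it is of *general type*. The last term means that $N$ is aspherical and is cut into compact $\pi_1$-injective *pieces* by a finite, possibly empty, family $\mathcal S$ of disjoint $\pi_1$-injective tori and Klein bottles. Each piece either has hyperbolic interior of finite volume, or is Seifert fibred over a hyperbolic 2-orbifold of finite area. Fibres have infinite order in $\pi_1N$.

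The manifold is recovered from a gluing involution $\sigma$ on the union of the boundary tori of the pieces, with $\sigma T=T$ exactly at the Klein bottles. This involution never takes a fibre slope to a fibre slope.

**(F2) Area.** A hyperbolic base orbifold with $b$ boundary components has area $2\pi|\chi|\ge\frac{\pi}{21}\max(1,b)$. A bound on its area bounds its genus, $b$, and its number of cone points.

**(F3) Seifert invariants.** In a closed oriented Seifert manifold, choose a finite nonempty set of fibres containing all the exceptional ones. The manifold with these fibres is determined by its base surface and one fraction $\beta_i/\alpha_i$ for each chosen fibre, where $\alpha_i$ is the multiplicity. Adding integers with sum zero to the fractions changes nothing. The Euler number is $e=-\sum\beta_i/\alpha_i$. We need two consequences.

- **(a)** *Bounds on the genus, the number of chosen fibres, the $\alpha_i$ and $|e|$ leave finitely many possibilities.* Indeed, all fractions but one can be put in $[0,1)$, and then the last is bounded.
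- **(b)** *If the base is orientable and $e\ne0$, the regular fibre $h$ has finite order at least $|e|$ in $H_1$.* Indeed, the standard relations for $H_1$ are $\alpha_iq_i+\beta_ih=0$ and $\sum q_i=0$. They force $h=0$ rationally, and $h\mapsto1$, $q_i\mapsto-\beta_i/\alpha_i$ gives a homomorphism to $\mathbb Q/e\mathbb Z$.

**(F4) Simplicial volume** [G, S1, T]. If $M$ 1-dominates $N$, then $\|N\|\le\|M\|$. Graph manifolds have simplicial volume zero. For $N$ of general type, $\|N\|$ is a universal positive multiple of the total volume of its hyperbolic pieces.

## 2. The torsion lemma

In a presentation of an abelian group, the *weight* of a generator is the sum of the absolute values of its coefficients in all the relations. The *excess* of the presentation is the sum of $\max(w-2,0)$ over the weights $w$ of the generators.

**Lemma 1.** *If an abelian group has a finite presentation of excess at most $s$, its torsion elements have order at most $2\cdot12^s$.*

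*Proof.* Call a generator *light* if its weight is at most 2. If a light generator has coefficient $\pm1$ in some relation, use that relation to eliminate it. This deletes the relation and adds it, with a sign, to at most one other relation. No weight increases. Repeat as long as possible. Each light generator now occurs in at most one relation, with coefficient $\pm2$.

The remaining generators have total weight at most $3s$, so they occur in at most $3s$ relations. Any other nonzero relation has the form $\pm2x_1\pm\dots\pm2x_j$, in generators that occur nowhere else. It splits off a summand $\mathbb Z/2\oplus\mathbb Z^{j-1}$.

What is left has at most $3s$ relations. The order of its torsion subgroup divides any nonzero minor of maximal size. Such a minor is bounded by the product of the weights of at most $3s$ generators. Since $w\le2(3/2)^{\max(w-2,0)}$, this product is at most $2^{3s}(3/2)^s=12^s$. ∎

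Fix a smooth triangulation of $M$ with $t$ triangles and 2-skeleton $K$. Let $f\colon M\to N$ have degree one. The **cost** of a link $\Lambda\subset N$ is
$$c(\Lambda)=\min_g\ \#\bigl(K\cap g^{-1}(\Lambda)\bigr),$$
where $g$ ranges over smooth maps homotopic to $f$ and transverse to $\Lambda$ on every simplex. The cost depends only on the isotopy class of $\Lambda$. We write $\langle\Lambda\rangle$ for the subgroup generated by the homology classes of the components.

**Lemma 2 (Torsion lemma).** *Let $W\subset N$ be a compact connected 3-dimensional submanifold with $\pi_1W\to\pi_1N$ injective. Let $\Lambda\subset\operatorname{int}W$ be a link, possibly empty, of cost $n$. Then every torsion element of $H_1(W)/\langle\Lambda\rangle$ has order at most $2\cdot12^{\,t+2n}$.*

*Proof.* We may assume that $f$ realizes the cost and is transverse to $\partial W$. Put
$$V=f^{-1}(\operatorname{int}W),\qquad F=f^{-1}(\partial W),\qquad L=f^{-1}(\Lambda).$$
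Consider the triangulations ambient isotopic to the given one that are transverse to $F$ and $L$ and satisfy $\#(K\cap L)=n$. Choose one whose edges meet $F$ in as few points as possible.

*Step 1: counting polygons.* The surface $F$ meets a triangle in circles and in, say, $k$ arcs. Ignore the circles. The arcs cut the triangle into $k+1$ *polygons*. Their endpoints cut its three edges into $2k+3$ intervals, which we call the *sides* of the polygons. So in each triangle
$$\sum_P\bigl(\operatorname{sides}(P)-2\bigr)=1.$$

A polygon with only one side is a disc bounded by an arc of $F$ and an interval of an edge. It must contain a point of $L$. Otherwise an ambient isotopy supported near the disc, and away from $L$, would push the edge across it and remove two intersections with $F$. Hence there are at most $n$ such polygons in all. Summing over all triangles gives
$$\sum_P\max\bigl(\operatorname{sides}(P)-2,\,0\bigr)\le t+n.\tag{1}$$

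*Step 2: a presentation.* A *region* is a component of the intersection of $V$ with an open triangle. Co-orient the regions. A generic 1-cycle in $V$ has an *intersection vector*, which lists its algebraic intersection numbers with the regions.

Let $A$ be the abelian group generated by the regions, with one relation for each side lying in $V$: the intersection vector of a small circle linking that side. The weight of a region is at most the number of sides adjacent to it. Each region lies in one polygon, so by (1) the excess is at most $t+n$.

Intersection vectors define a homomorphism $\iota\colon H_1(V)\to A$. Indeed, the intersection vector of the boundary of a generic 2-chain is a signed sum of relations, one for each point where the chain crosses an edge.

We claim that
$$\ker\iota\subset\ker\bigl(f_*\colon H_1(V)\to H_1(W)\bigr).\tag{2}$$
Take a cycle representing a class in $\ker\iota$. After adding small linking circles, which bound in $V$, its intersection vector is zero. Cancel its intersection points in pairs by surgery along arcs in the regions. The result is a homologous cycle in $V\setminus K$.

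Each loop of this cycle lies in a tetrahedron, so it is null-homotopic in $M$. Its image is null-homotopic in $N$, and hence in $W$ by $\pi_1$-injectivity. This proves (2).

*Step 3: transfer.* The map $V\to\operatorname{int}W$ is proper and has degree one. Poincaré duality gives the transfer
$$\tau\colon H_1(W)\cong H^2_c(\operatorname{int}W)\xrightarrow{\,f^*\,}H^2_c(V)\cong H_1(V).$$
It satisfies $f_*\tau=\mathrm{id}$, and $\tau[\lambda]=[f^{-1}(\lambda)]$ for each component $\lambda$ of $\Lambda$. By (2), $\iota\tau$ is injective.

Therefore $H_1(W)/\langle\Lambda\rangle$ embeds in the quotient of $A$ by the intersection vectors of the cycles $f^{-1}(\lambda)$. These new relations add at most $n$ to the total weight. The quotient thus has a presentation of excess at most $t+2n$, and Lemma 1 applies. ∎

## 3. Fibres have bounded cost

Let $N$ be of general type. We will work under the following condition.

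> $(*)$ All Seifert bases are orientable, and every member of $\mathcal S$ is a torus with different pieces on its two sides.

**Arranging $(*)$.** First take two copies of every piece and glue $(x,0)$ to $(\sigma x,1)$. This double cover satisfies the second requirement. In it, replace each piece with non-orientable base by the double cover that orients the base, and every other piece by two copies. Each boundary torus has two homeomorphic lifts, so the gluings lift. A component $N'$ of the result satisfies $(*)$ and covers $N$ with degree $d\le4$.

A degree-one map is surjective on $\pi_1$. So the pullback $M'\to M$ of this cover is connected. It has $dt$ triangles and 1-dominates $N'$.

For the rest of this section assume $(*)$. Give the interior of each Seifert base a complete hyperbolic structure of finite area. For use in §5 only, define the base of a hyperbolic piece to be the piece itself, with the identity as projection.

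**Lemma 3 (Straightening).** *There is a family of at most $t$ geodesic triangles, compact or ideal, each in the universal cover $\mathbb H^2$ or $\mathbb H^3$ of one of the bases, with the following property.*

*Let $\Lambda$ be a link consisting of regular fibres and of curves in hyperbolic pieces, whose projection $\bar\Lambda$ to the bases is generic. Then $c(\Lambda)$ is at most the total number of points of the triangles lying over $\bar\Lambda$.*

Here *generic* means transverse to the triangles and disjoint from the finitely many geodesics constructed in the proof.

*Proof.* Since $N$ is aspherical, any map $K\to N$ that is homotopic to $f$ on the 1-skeleton extends to a map homotopic to $f$. So we may homotope the edges and then fill in the triangles as we please.

If $\mathcal S$ is empty, the universal cover $\widetilde N$ is $\mathbb H^3$ or an $\mathbb R$-bundle over $\mathbb H^2$. Put the images of the vertices in general position. Replace each edge by a section over a geodesic segment, and fill each triangle by a section over a geodesic triangle. Such a section meets the preimage of $\Lambda$ transversely, once for each point of the triangle lying over $\bar\Lambda$.

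Now suppose $\mathcal S$ is nonempty. Its preimage in $\widetilde N$ consists of planes, called *walls*. They cut $\widetilde N$ into *chambers*, and the dual graph is a tree. Regard each compact base as the complete one with small cusp neighbourhoods removed. A chamber then projects onto $\mathbb H^2$ or $\mathbb H^3$ minus disjoint horoballs, one for each of its walls. The projection is an $\mathbb R$-bundle or a homeomorphism.

*Edges.* Homotope $f$ to send all vertices into $\mathcal S$, and lift the image of an edge to $\widetilde N$. Its endpoints lie in walls. The shortest route between these walls in the tree gives a sequence of chambers, each with an entry wall and an exit wall. Cross each chamber by a section over the common perpendicular of the two corresponding horoballs. Join these crossings to each other, and to the endpoints, by paths in the walls. Projected to $N$, this is the new image of the edge.

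*Triangles.* The three edges of a lifted triangle trace out a tripod in the tree, possibly degenerate. If its centre is a chamber, all three edges cross that chamber, over the three sides of an ideal triangle. Put this ideal triangle in our family. Every other chamber on the tripod is crossed by exactly two edges, over the same perpendicular.

Only finitely many geodesics and ideal triangles occur, and their ideal vertices are cusps. We take the cusp neighbourhoods so small that they miss $\bar\Lambda$, and that each geodesic or triangle meets only the horoballs at its own ideal vertices. This makes the crossings above possible. Shrinking the cusp neighbourhoods does not change the isotopy class of $\Lambda$.

By joining the ends of the crossings within the walls, we cut the boundary of the lifted triangle into loops of three kinds:

- loops in a wall, which we fill in that wall;
- loops lying over a single perpendicular, which we fill over that perpendicular;
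- at most one section over the boundary of a truncated ideal triangle, which we extend to a section over the truncated triangle.

Discs of the first two kinds miss the preimage of $\Lambda$. A disc of the third kind meets it transversely, once for each point of the ideal triangle lying over $\bar\Lambda$.

In both cases, a small smoothing of the resulting map preserves the count. ∎

**Lemma 4.** *Assume $(*)$.*

1. *The Seifert bases have total area at most $\pi t$.*
2. *Let $\Lambda$ consist of at most $\max(1,b_X)$ regular fibres in each Seifert piece $X$, where $b_X$ is the number of boundary tori of $X$. Then $c(\Lambda)\le21t$.*

*Proof.* Suppose $t_X$ of the triangles belong to the base $B$ of $X$. Let $m(x)$ be the number of their points lying over $x\in B$. Each triangle has area at most $\pi$, so
$$\int_B m\le\pi t_X.$$

A regular fibre $\lambda$ has positive cost. Otherwise, for some $g\simeq f$, each component of $g^{-1}(\lambda)$ lies in a tetrahedron. Since $\lambda$ has infinite order, each component maps to $\lambda$ with degree zero. But these degrees sum to $\deg g=1$. Lemma 3 now gives $m\ge1$ almost everywhere, so $\operatorname{area}(B)\le\pi t_X$. This proves part 1.

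By (F2), the mean of $m$ is at most $21t_X/\max(1,b_X)$. The generic points at which $m$ is at most its mean form a set of positive measure. Isotope the fibres of $\Lambda$ in $X$ to lie over distinct such points. Lemma 3 gives $c(\Lambda)\le\sum_X21t_X\le21t$. ∎

## 4. Proof of Theorem A

### 4.1. Targets of general type with only Seifert pieces

For a boundary torus $T$ of a piece, let $h_T$ be its fibre slope. Let $\gamma_T=\sigma(h_{\sigma T})$ be the fibre slope coming from the other side, and put $p_T=|h_T\cdot\gamma_T|\ge1$.

Filling a piece $X$ along its slopes $\gamma_T$ gives a closed Seifert manifold $\widehat X$. The cores of the fillings are fibres of multiplicities $p_T$.

**Proposition 5.** *Suppose $M$ has a triangulation with $t$ triangles and 1-dominates a manifold $N$ of general type with only Seifert pieces. Then the bases have total area at most $\pi t$. Moreover, all multiplicities of exceptional fibres, all $p_T$ and all $|e(\widehat X)|$ are at most $2\cdot12^{172t}$.*

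*Proof.* Passing to the cover of §3 multiplies both $t$ and the total area by $d\le4$. It preserves the multiplicities and the $p_T$, and it preserves or doubles each Euler number. So it suffices to assume $(*)$ and prove the proposition with the bound $2\cdot12^{43t}$.

The area bound is Lemma 4(1). In each of the three cases below, $W$ is $\pi_1$-injective, and $c(\Lambda)\le21t$ by Lemma 4(2). Hence Lemma 2 bounds the orders of the torsion elements of $H_1(W)/\langle\Lambda\rangle$ by $2\cdot12^{43t}$.

**(i) Multiplicities.** Let $W$ be a fibred solid torus around an exceptional fibre of multiplicity $\alpha$, and let $\Lambda$ be a regular fibre in it. Then
$$H_1(W)/\langle\Lambda\rangle=\mathbb Z/\alpha.$$

**(ii) Intersection numbers.** Let $W=T\times[-1,1]$ be a neighbourhood of a torus of $\mathcal S$. Let $\Lambda$ consist of one fibre on each side of $T$. Then
$$H_1(W)/\langle\Lambda\rangle=\mathbb Z/p_T.$$

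**(iii) Euler numbers.** Let $W$ be a piece $X$ together with a collar on the far side of each of its boundary tori. By $(*)$, these collars lie in other pieces. Let $\Lambda$ consist of one curve of slope $\gamma_T$ in each collar, namely a fibre of the neighbouring piece. Then
$$H_1(W)/\langle\Lambda\rangle=H_1(\widehat X).$$
By (F3b), either $e(\widehat X)=0$ or this group has a torsion element of order at least $|e(\widehat X)|$. ∎

These bounds leave only finitely many $N$. By (F2), the number of pieces is bounded, as are their genera and their numbers of boundary tori and exceptional fibres. Apply (F3a) to $\widehat X$, with the filling cores among the chosen fibres. It shows that each piece, *together with its slopes $h_T$ and $\gamma_T$*, belongs to a finite list.

There are finitely many ways to pair the boundary tori. The gluing sends the distinct slopes $h_T,\gamma_T$ to $\gamma_{\sigma T},h_{\sigma T}$, so there are at most four possibilities for $\sigma_*$ on each $H_1(T)$.

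Finally, $\sigma_*$ determines $N$ up to finitely many choices. If $\sigma T\ne T$, it determines the gluing up to isotopy. If $\sigma T=T$, the gluing amounts to attaching a twisted $I$-bundle over the Klein bottle, whose two fibre slopes must go to the two eigendirections of $\sigma_*$.

### 4.2. Prime targets not of general type

Let $N'\to N$ be a connected cover of degree at most 60. By transfer, $H_1(N')$ embeds in the first homology of the pullback cover of $M$. Since $M$ has only finitely many covers of degree at most 60, the order of $\operatorname{Tor}H_1(N')$ is bounded in terms of $M$. This settles the remaining cases.

- *Flat manifolds and $S^2\times S^1$.* There are only seven.

- *Spherical manifolds.* Each has a cover of degree at most 60 with cyclic fundamental group. So $|\pi_1N|$ is bounded. There are finitely many groups of bounded order, each with finitely many representations in $O(4)$ up to conjugacy.

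- *Nil manifolds.* Each is Seifert fibred over one of finitely many Euclidean orbifolds. Applying (F3b) to $N$, or to the double cover that orients its base, bounds $|e|$. Now use (F3a).

- *Sol torus bundles.* If the monodromy is $\phi$, the torsion subgroup has order $|2-\operatorname{tr}\phi|$. So the trace is bounded. There are finitely many hyperbolic conjugacy classes of each trace in $SL_2(\mathbb Z)$, by the reduction theory of binary quadratic forms.

- *Other Sol manifolds.* Each is a union of two twisted $I$-bundles over the Klein bottle. In the bases given by their fibre slopes, let the gluing matrix be $P=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with $ad-bc=1$. Put $J=\operatorname{diag}(1,-1)$. A double cover is the Sol torus bundle with monodromy $JP^{-1}JP$, whose trace is $2(ad+bc)$. This trace is bounded and exceeds 2 in absolute value. So $ad$ and $bc$ are bounded and nonzero, which bounds all four entries.

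### 4.3. Conclusion

Suppose $M$ 1-dominates $N=N_1\#\cdots\#N_k$, with each $N_i$ prime and different from $S^3$. Since $\pi_1M$ surjects onto $\pi_1N$, Grushko's theorem gives $k\le\operatorname{rank}\pi_1M$. Collapsing the other summands shows that $M$ 1-dominates each $N_i$. So it suffices to consider prime targets.

If $M$ is a graph manifold, (F4) shows that no such target has a hyperbolic piece. Sections 4.1 and 4.2 cover all other prime targets. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $M$ be arbitrary. By §4.2 and the reduction in §4.3, we need only consider targets of general type. "Bounded" will mean bounded in terms of $M$. We use one more classical theorem.

**(F5) Jørgensen–Thurston** [T, §§5.11–5.12], [BP, Chapter E]. The volumes of complete orientable hyperbolic 3-manifolds have a positive lower bound. Any infinite sequence of such manifolds of bounded volume has a subsequence $X_i$ of the following form. A fixed compact Riemannian 3-manifold $Y$, whose boundary consists of tori, embeds in every $X_i$ with its metric distorted by a uniformly bounded factor. Its complement consists of cusp ends and of solid tori whose cores are closed geodesics.

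By (F4), (F5), Lemma 4(1) and (F2), the number of pieces of $N$ is bounded. As in Proposition 5, we make all numerical estimates in the cover satisfying $(*)$. Hyperbolic pieces and boundary tori lift homeomorphically to it, and we lift any chosen slopes with them.

**Curves of bounded cost.** Fix a Riemannian thickened torus $C$ and a slope on it. Fibre $C$ over an annulus by circles of that slope. Suppose $C$ embeds in a hyperbolic piece with bounded distortion of its metric. Then the projection to the annulus has bounded derivative in the hyperbolic metric.

The triangles of Lemma 3 have total area at most $\pi t$. By the area formula, the mean number of their points lying over a circle of the fibration is bounded. Almost every circle is generic, by Sard's theorem. So some generic circle of the given slope contributes a bounded amount to the count in Lemma 3.

**Finitely many hyperbolic pieces.** Suppose infinitely many distinct hyperbolic pieces $X_i$ occur. Their volumes are bounded by (F4), so we may assume they are as in (F5). Fix a basis $a,b$ of slopes on each boundary torus of $Y$.

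Suppose one of these tori bounds a complementary solid torus in $X_i$, with meridian $\mu_i$. Let $W$ be this solid torus together with a fixed collar in $Y$. Its core is a closed geodesic, so $W$ is $\pi_1$-injective in the target. The collar contains a curve $\Lambda$ of slope $a$ and bounded cost, and
$$H_1(W)/\langle\Lambda\rangle=\mathbb Z/(a\cdot\mu_i)\mathbb Z.$$
Lemma 2 bounds $|a\cdot\mu_i|$, and likewise $|b\cdot\mu_i|$. So only finitely many fillings of $Y$ occur, a contradiction.

**Finitely many gluings.** For each hyperbolic piece in the resulting finite list, fix disjoint thickened tori in its cusps, and *mark* a basis of two slopes on each boundary torus. On each boundary torus $T$ of a Seifert piece, mark the fibre slope $h_T$. For such $T$, choose a slope $\gamma_T\ne h_T$ that is the image under $\sigma$ of a marked slope of $\sigma T$. Define $\widehat X$ by filling along these slopes, as before.

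Consider a link with at most one component in the collar of each boundary torus of each piece, every component having a marked slope of that torus. Its cost is bounded. To see this, place the fibres as in Lemma 4, place the other components by the averaging argument above, and apply Lemma 3.

Arguments (i)–(iii) of Proposition 5 therefore apply, with marked curves in place of fibres where necessary. They bound the multiplicities, the intersection numbers between marked slopes on opposite sides of each torus, and the numbers $|e(\widehat X)|$. As in §4.1, the Seifert pieces with their slopes $h_T,\gamma_T$ belong to a finite list.

Every boundary torus $T$ now carries two distinct slopes: either $h_T,\gamma_T$ or its marked basis. Each of them is marked on one side or the other. So $\sigma$ sends them to slopes having bounded intersection numbers with both slopes on $\sigma T$. This leaves finitely many possibilities for $\sigma_*$, and hence, as in §4.1, for $N$. ∎
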